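# Lower Bounds for Collection in Finite Soluble Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite $p$-groups are described for which no power conjugate presentation makes collection from the left polynomial. For each derived length $d$ the number of steps is at least a constant multiple of $N^d$, where $N$ is the length of the longest normal word. This matches the upper bound of Newman and Niemeyer up to a factor 3 in the exponent. Storing polynomially many conjugates of powers of the generators does not give a polynomial bound either. Other collection strategies are also considered.

## 1. Introduction

Computation in a finite soluble group usually starts from a power conjugate presentation, and elements are multiplied by collection. The soluble quotient algorithm of Niemeyer (1994) produces such presentations and uses collection from the left to do so. This strategy was found to work well by Vaughan-Lee (1990) and by Leedham-Green and Soicher (1990). It underlies multiplication in GAP and Magma. Gebhardt (2002) improved its treatment of large exponents by repeated squaring.

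The cost of collection depends on the presentation. Leedham-Green and Soicher (1990, p. 675) asked for presentations which are favourable for collection from the left from the point of view of complexity. Höfling (2004) studied several candidates. Newman and Niemeyer (2015) proved that a suitable presentation refining the derived series needs at most $N^{3d-1}$ steps, where $d$ is the derived length and $N$ is the length of the longest normal word. They asked whether every finite soluble group has a presentation and a collection for which the number of steps is polynomial in $N$.

Here it is shown that the answer is negative for collection from the left, and that the exponent must grow linearly with $d$. The difficulty is that every presentation has to be considered. Its composition series need not be normal, and its generators need not be adapted to any natural filtration. The new feature is an invariant of a collection with indeterminate exponents, which takes its values in a free product.

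We now fix the terminology. Let $G=T_1>\dots>T_{n+1}=1$ be a composition series of a group of order $p^n$, and choose $a_i\in T_i\setminus T_{i+1}$. Each element equals exactly one *normal word* $a_1^{x_1}\cdots a_n^{x_n}$ with $0\le x_i<p$, so $N=n(p-1)$. The relations
$$a_i^p=v_{ii},\qquad a_ja_i=a_iv_{ij}\quad(i<j),$$
with each $v_{ij}$ a normal word in $a_{i+1},\dots,a_n$, form a consistent power conjugate presentation. In what follows "presentation" means one of these. A *collection step* replaces a subword which is the left hand side of a relation by the right hand side. *Collection from the left* always chooses the leftmost such subword.

Throughout, $d\ge2$, $c=2^d$ and $p>c$ is prime. Section 2 defines a group $W(c,p)$ of order $p^c$, exponent $p$ and derived length $d$. Because of its exponent, allowing composite relative orders gives no further presentations.

**Theorem 1.1.** *Let $p\ge 2^{c^6}$ and take any presentation of $W(c,p)$. For at least half of the pairs of normal words $u,w$, collecting $uw$ from the left takes at least $2^{-c^5}N^d\ge N^{d-1}$ steps.*

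For large primes one would not move generators one at a time. One can write exponents as sums of elements of a set $D$ of *digits*, such as the powers of 2, and store the normal words for $(a_j^f)^{a_i^h}$ with $f,h\in D$. This collector is described in Section 4. Its cost should be compared with $\log|G|$.

**Theorem 1.2.** *Let $p\ge2^{c^6}$. Take any presentation of $W(c,p)$ and any digit system with $|D|\le2^c$. For at least half of the pairs of elements, multiplication makes at least $2^{3d^2}$ look-ups of stored words. If $p<2^{c^6+1}$ and $\ell=\log_2|W(c,p)|$, this number is at least $\ell^{(\log_2\ell)/19}$.*

In the last statement $2^c$ is about $2^{\ell^{1/7}}$, so every polynomial number of digits is covered once $d$ is large.

The last result concerns all strategies and allows small primes. A presentation of $W(c,p)$ is *weighted* if its composition series is the central series defined in Section 2. The upper bound $N^{3d-1}$ applies to these presentations.

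**Theorem 1.3.** *Let $c<p<2c$. For a proportion of the weighted presentations of $W(c,p)$ which tends to $1$ as $d\to\infty$, there is a product of two normal words for which every collection takes at least $N^{(1/16-o(1))\log_2N}$ steps.*

## 2. The groups $W(c,p)$

Let $L$ be the Lie algebra over $\mathbb F_p$ with basis $z_1,\dots,z_c$ and
$$[z_i,z_j]=(j-i)z_{i+j},$$
where $z_k=0$ for $k>c$. It is nilpotent of class less than $c$. Hence the Baker–Campbell–Hausdorff formula makes $L$ into a group $G=W(c,p)$, in which $g^\lambda=\lambda g$.

We use the Lazard correspondence (Lazard, 1954; see Khukhro, 1998) in the following form. The subgroups of $G$ are the subalgebras of $L$, normality corresponds to being an ideal, and the two derived series agree. In any quotient, two elements commute exactly when their Lie bracket vanishes.

Let $G_m$ be the span of $z_m,\dots,z_c$. These subgroups form a central series. Put $Q_m=G/G_{m+1}$. An element of $G_m\setminus G_{m+1}$ has *weight* $m$. Elements of distinct weights $i,j$ with $i+j\le c$ have a bracket of weight $i+j$. Thus $[G_m,G_m]=G_{2m+1}$, and $G$ has derived length $d$.

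**Lemma 2.1.** *Let $2m\le c$. If two elements commute in $Q_{2m}$, then their images in $Q_m$ lie in one cyclic subgroup.*

*Proof.* Otherwise the images are linearly independent. The span of the two elements then has a basis with weights $i<j\le m$. The bracket of this basis has weight $i+j<2m$, and it is a scalar multiple of the bracket of the given elements. This is a contradiction. ∎

Fix any presentation of $G$, with generators $a_1,\dots,a_c$. In what follows $R$ denotes a polynomial ring over $\mathbb F_p$ in finitely many indeterminates. The same formula makes $L\otimes R$ into a group $G(R)$. Write $g^e=eg$ for $e\in R$. Conjugation is $R$-linear, so it commutes with taking these powers. For $x\in G(R)$ let $\deg x$ be the maximum of $1$ and the total degrees of its coordinates.

**Lemma 2.2.** *A product of any number of elements of degree at most $k$ has degree at most $ck$. Each $x\in G(R)$ is uniquely of the form $a_1^{x_1}\cdots a_c^{x_c}$ with $x_i\in R$, and $\deg x_i\le c^{c-1}\deg x$.*

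*Proof.* A product is a linear combination of Lie monomials of length less than $c$ in its factors. This gives the first claim.

The elements $a_i,\dots,a_c$ form a basis of $T_i$, and $T_{i+1}$ is an ideal of codimension one in $T_i$. So the coefficient of $a_i$ is a group homomorphism $T_i\otimes R\to R$ with kernel $T_{i+1}\otimes R$. The $x_i$ are found in turn by reading off this coefficient and multiplying on the left by $a_i^{-x_i}$. Each multiplication increases the degree by a factor of at most $c$. ∎

We call the $x_i$ the *exponents* of $x$. By uniqueness they are compatible with substitution for the indeterminates.

## 3. The group of formal powers

We now define a group in which powers with polynomial exponents obey only the obvious rules. The construction is in the spirit of the groups with parametric exponents of Lyndon (1960); see also Myasnikov and Remeslennikov (1996).

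Let $R_0$ consist of the polynomials with constant term zero. Form the free product of the abelian groups $C\otimes R_0$, where $C$ runs over the subgroups of order $p$ of $Q_m$. The group $Q_m$ acts on it by $(g\otimes e)^q=g^q\otimes e$. Let $F_m(R)$ be the semidirect product.

For $e\in R$ and $1\ne g\in Q_m$ define the *formal power*
$$g^{[e]}=\bigl(g\otimes(e-e(0))\bigr)\,g^{e(0)},$$
and put $1^{[e]}=1$. For $\lambda\in\mathbb F_p$ and $q\in Q_m$ we have
$$g^{[e]}g^{[e']}=g^{[e+e']},\quad (g^\lambda)^{[e]}=g^{[\lambda e]},\quad g^{[e]}q=q\,(g^q)^{[e]},\quad g^{[\lambda]}=g^\lambda. \tag{1}$$

These rules and the multiplication of $Q_m$ are defining relations for $F_m(R)$, since they imply the relations of the semidirect product. Therefore an $\mathbb F_p$-algebra homomorphism $R\to R'$ induces a homomorphism $F_m(R)\to F_m(R')$. There are also natural homomorphisms $F_{m'}(R)\to F_m(R)$ for $m'\ge m$.

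For $x\in G(R)$ put
$$\langle x\rangle=a_1^{[x_1]}\cdots a_c^{[x_c]}\in F_m(R),$$
where elements of $G$ stand for their images in $Q_m$. Let $v\in G$ and let $s$ be a new indeterminate. The pair $(x,v)$ is *$m$-flat* if
$$\langle xv^s\rangle=\langle x\rangle\,v^{[s]}\quad\text{in }F_m(R[s]).$$

**Lemma 3.1.** *Let $x=a_1^{t_1}\cdots a_c^{t_c}$, where the $t_i$ are indeterminates. Then $(x,a_1)$ is not $2$-flat.*

*Proof.* The group $Q_2=G/G'$ is elementary abelian of order $p^2$. The image of $T_2$ is a subgroup of order $p$ which does not contain $a_1$. Let $b$ generate it. Then $\langle x\rangle=a_1^{[t_1]}b^{[e]}$ for a non-zero linear form $e$, and $\langle xa_1^s\rangle=a_1^{[t_1+s]}b^{[e]}$. This has length two in the free product, whereas $\langle x\rangle a_1^{[s]}$ has length three. ∎

The next theorem is the main step. If one multiplication by $v^f$ follows from the rules (1), then so does the multiplication by $v^s$, provided that $m$ is halved.

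**Theorem 3.2.** *Let $2m\le c$ and $0\ne f\in\mathbb F_p$. Suppose that the exponents of $xv^s$ have degree less than $p$, and that*
$$\langle xv^{s+f}\rangle=\langle xv^s\rangle\,v^f\quad\text{in }F_{2m}(R[s]).$$
*Then $(x,v)$ is $m$-flat.*

*Proof.* Put $U=\langle xv^s\rangle v^{[-s]}\in F_{2m}(R[s])$. By hypothesis $U$ is fixed by the automorphism $\psi$ induced by $s\mapsto s+f$. Write $U$ in reduced form,
$$U=b_1^{[e_1]}\cdots b_k^{[e_k]}\,q.$$
Here $q\in Q_{2m}$, the $b_i$ are non-trivial, consecutive $b_i$ generate different subgroups, and the $e_i$ are non-zero with constant term zero. Each $e_i$ is a linear combination of $1$, $s$ and the exponents of $xv^s$. So it has degree less than $p$.

Write $\psi(e_i)=e_i'+\gamma_i$, where $\gamma_i$ is the constant term, and put $q_i=b_1^{\gamma_1}\cdots b_{i-1}^{\gamma_{i-1}}$. Then
$$\psi(U)=\prod_{i=1}^k\,(q_ib_iq_i^{-1})^{[e_i']}\cdot q_{k+1}q .$$
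This expression is also reduced, because $e_i'\neq0$ and $q_ib_iq_i^{-1}=q_{i+1}b_iq_{i+1}^{-1}$.

Comparing the two reduced forms gives $q_{k+1}=1$ and
$$q_ib_iq_i^{-1}\otimes e_i'=b_i\otimes e_i .$$
Thus $q_i$ normalises the subgroup of order $p$ generated by $b_i$. As $Q_{2m}$ is a $p$-group, $q_i$ commutes with $b_i$, and so $e_i'=e_i$. Hence $\psi(e_i)-e_i=\gamma_i$. Since $e_i$ has degree less than $p$, it follows that $e_i=r_i+\gamma_is/f$ with $r_i\in R$.

Now pass to $F_m(R[s])$. By Lemma 2.1, $q_i$ and $b_i$ are powers of one element of $Q_m$. The rules (1) therefore give
$$q_i^{[s/f]}\,b_i^{[e_i]}=b_i^{[r_i]}\,q_{i+1}^{[s/f]}.$$
As $q_1=q_{k+1}=1$, we obtain $U=b_1^{[r_1]}\cdots b_k^{[r_k]}q$. So in $F_m(R[s])$ the element $U$ is unchanged by the substitution $s\mapsto0$. This substitution maps $U$ to $\langle x\rangle$. ∎

The following example shows why $m$ has to decrease. Take $a_i=z_i$, $x=1$ and $v=z_2z_3$. In $F_4(R[s])$ we have $\langle v^s\rangle=z_2^{[s]}z_3^{[s]}$, and the hypothesis holds because $z_2$ and $z_3$ commute in $Q_4$. The pair is $2$-flat but not $3$-flat.

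## 4. A collection algorithm

### 4.1 Collecting with digits

A *digit system* is a set $D$ of non-zero elements of $\mathbb F_p$, together with a fixed finite sequence in $D$ with sum $e$ for each $e\in\mathbb F_p$. The terms of this sequence are the *digits of $e$*. The sequence for $0$ is empty, and that for $f\in D$ is $(f)$. In the *unary* system $D=\{1\}$, and $e\in\{0,\dots,p-1\}$ has $e$ digits.

The algorithm consists of two procedures on normal words.

**Multiply**$(u,w)$ returns $uw$:

1. for $i=1,\dots,c$ and each digit $h$ of $w_i$, replace $u$ by Shift$(u,i,h)$;
2. return $u$.

**Shift**$(u,i,h)$ returns $ua_i^h$:

1. set $y=a_1^{u_1}\cdots a_{i-1}^{u_{i-1}}a_i^{u_i+h}$;
2. for $j=i+1,\dots,c$ and each digit $f$ of $u_j$, look up the word $(a_j^f)^{a_i^h}$ and replace $y$ by Multiply$(y,(a_j^f)^{a_i^h})$;
3. return $y$.

In the unary system this is collection from the left, and each look-up corresponds to one step $a_ja_i\to a_iv_{ij}$.

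The *loop* $(y,v,e)$, for $y,v\in G$ and $e\in\mathbb F_p$, replaces $y$ by Multiply$(y,v^f)$ for each digit $f$ of $e$ in turn. Step 2 of Shift runs one loop for each $j$, and makes one look-up for each digit of that loop.

### 4.2 Collecting with indeterminates

We now follow the algorithm on a polynomial family of inputs. If $\tau$ assigns values in $\mathbb F_p$ to the indeterminates, then $x(\tau)$ denotes the value of $x$.

**Lemma 4.1.** *Let $x\in G(R)$ and $w\in G$. There is a finite list of triples $(y,v,e)\in G(R)\times G\times R$ with the following properties.*

1. *Each $e$ is non-constant, and $y$ and $e$ have degree at most $c^{c(c+1)}\deg x$.*
2. *For each triple and each $\tau$, the loop $(y(\tau),v,e(\tau))$ is run by a call of* Shift *during* Multiply$(x(\tau),w)$.
3. *If every pair $(y,v)$ is $m$-flat, then $\langle xw\rangle=\langle x\rangle w$ in $F_m(R)$.*

*Proof.* We prove this for $w\in T_i$ by downward induction on $i$, with the degree bound $c^{(c+1)(c+1-i)}\deg x$. For $i=c+1$ the list is empty.

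The call Multiply$(x(\tau),w)$ is a sequence of calls Shift$(u(\tau),k,h)$ with $k\ge i$. Here $u$ is $x$ times an element of $G$, and $u,k,h$ do not depend on $\tau$. It suffices to construct a list for each of these calls, with the conclusion $\langle ua_k^h\rangle=\langle u\rangle a_k^h$ in property 3.

For $j>k$ put $v_j=a_j^{a_k^h}$ and
$$y_j=a_1^{u_1}\cdots a_{k-1}^{u_{k-1}}a_k^{u_k+h}\,v_{k+1}^{u_{k+1}}\cdots v_{j-1}^{u_{j-1}},$$
so that $y_{c+1}=ua_k^h$. The call runs the loops $(y_j(\tau),v_j,u_j(\tau))$. By Lemma 2.2, the $u_j$, the $y_j$ and the products of the $y_j$ with elements of $G$ have degree at most $c^{c+1}\deg x$. By (1),
$$\langle u\rangle a_k^h=\langle y_{k+1}\rangle\,v_{k+1}^{[u_{k+1}]}\cdots v_c^{[u_c]}.$$
So property 3 follows once we have $\langle y_j\rangle v_j^{[u_j]}=\langle y_{j+1}\rangle$ for each $j$.

If $u_j$ is non-constant, put $(y_j,v_j,u_j)$ on the list. The required equation follows from flatness by substituting $u_j$ for $s$.

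If $u_j$ is constant, its digits do not depend on $\tau$. The loop is then a fixed sequence of calls of Multiply with second argument in $T_{i+1}$. Append the lists given by induction for these calls. Their conclusions together give the required equation. ∎

### 4.3 Nested loops

Put $K=c^{c^2+c+1}$ and $\Delta=c^{c^3}$. Then $K^d\le\Delta$. For $1\le j\le d$, say that a triple $(y,v,e)$ has *level $j$* if

- $e$ is non-constant;
- $y$ and $e$ have degree at most $K^j$;
- the pair $(y,v)$ is not $2^j$-flat.

**Lemma 4.2.** *Let $p>\Delta$, let $(y,v,e)$ be a triple over $R$ of level $j<d$, and let $f\in D$. There is a triple over $R[s]$ of level $j+1$ with the following property. For all $\tau$ and all $\sigma\in\mathbb F_p$, its value at $(\tau,\sigma)$ is a loop run by a call of* Shift *during* Multiply$(y(\tau)v^\sigma,v^f)$.

*Proof.* Apply Lemma 4.1 to $yv^s$ and $v^f$. As $\deg yv^s\le cK^j$, the triples on the list have degree at most $K^{j+1}$. The exponents of $yv^s$ have degree at most $c^cK^j<p$.

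If all pairs on the list were $2^{j+1}$-flat, then Theorem 3.2 would show that $(y,v)$ is $2^j$-flat. So some triple on the list has level $j+1$. ∎

## 5. The cost of collection from the left

Lemmas 3.1 and 4.2 give $d$ nested loops with non-constant exponents. It remains to show that these loops are long for most inputs. Some care is needed, because the values taken by $s$ in a loop depend on the input.

**Lemma 5.1.** *Let $e\in R$ be non-constant of degree at most $\Delta$, let $0\ne H'\in R[s]$ have degree at most $b$, and let $\rho$ be a positive integer. There is a non-zero $H\in R$ with the following property. Suppose that $H(\tau)\ne0$, and let $0=s_0,s_1,\dots,s_n=e(\tau)$ be the partial sums of the digits of $e(\tau)$. Then $H'(\tau,s_k)\ne0$ for at least $\rho$ indices $k<n$. Moreover $H$ can be chosen with*

1. *$\deg H\le b+\Delta(\rho+b)$ in the unary system;*
2. *$\deg H\le2(b+\Delta+1)^2(|D|+1)^\rho$ in any digit system.*

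*Proof.* In the unary system take a non-zero coefficient of $H'$, regarded as a polynomial in $s$, and multiply it by $\prod_{0\le k<\rho+b}(e-k)$ to obtain $H$. If $H(\tau)\neq0$, then $n\ge\rho+b$ and $H'(\tau,s)$ has at most $b$ roots. The $s_k$ are distinct, so the claim follows.

In general put $B=s(s-e)H'$. Let $\mathcal P$ be a set of representatives for the irreducible factors of $B$ which involve $s$, chosen to contain $s$ and $s-e$. Let $S$ be the set of sums of at most $\rho$ elements of $D$, so that $|S|\le(|D|+1)^\rho$.

Let $H$ be the product of the irreducible factors of $B$ which lie in $R$, and of all non-zero resultants
$$\operatorname{Res}_s\bigl(P(s),P'(s+\sigma)\bigr),\qquad P,P'\in\mathcal P,\ \sigma\in S.$$
Such a resultant has degree at most $\deg P\deg P'$. Hence $\deg H\le\deg B+|S|(\deg B)^2$, which gives the stated bound.

Suppose that $H(\tau)\ne0$ and that the conclusion fails. Call $k$ *special* if $B(\tau,s_k)=0$. Then $0$ and $n$ are special, and fewer than $\rho$ indices are not special. So consecutive special indices differ by at most $\rho$.

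At each special index $k$, some member of $\mathcal P$ vanishes at $(\tau,s_k)$. Form a sequence which begins with $s$ at index $0$, continues with such a member for each special index in turn, and ends with $s-e$ at index $n$.

Let $P,P'$ be adjacent terms, at indices $k\le k'$, and put $\sigma=s_{k'}-s_k\in S$. The polynomials $P(s)$ and $P'(s+\sigma)$ both vanish at $(\tau,s_k)$, so their resultant vanishes at $\tau$. As $H(\tau)\ne0$, the resultant is the zero polynomial. Both polynomials are irreducible, so they are scalar multiples of each other.

Following the sequence shows that $s-e$ is a scalar multiple of $s-\lambda$ for some $\lambda\in\mathbb F_p$. Then $e$ is constant, a contradiction. ∎

Fix $\rho$. Put $b_{d+1}=0$, and for $j\le d$ let $b_j$ be the bound on $\deg H$ given by Lemma 5.1 for $b=|D|b_{j+1}$.

**Theorem 5.2.** *If $p>\Delta$ and $p\ge2b_1$, then* Multiply$(u,w)$ *makes at least $\rho^d$ look-ups for at least half of the pairs $(u,w)$.*

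*Proof.* We show by downward induction that each triple of level $j$ has a non-zero polynomial $H$ of degree at most $b_j$ with the following property. If $H(\tau)\ne0$, then the number of digits of the loop at $\tau$, plus the number of look-ups made inside its calls, is at least $\rho^{d-j+1}$. For $j<d$ the look-ups alone reach this bound.

For $j=d$ apply Lemma 5.1 with $H'=1$.

For $j<d$ and each $f\in D$, take the triple given by Lemma 4.2, and let $H_f\in R[s]$ be its polynomial. Apply Lemma 5.1 with $H'=\prod_{f\in D}H_f$. If $H(\tau)\ne0$, then at least $\rho$ of the calls Multiply$(y(\tau)v^{s_k},v^f)$ of the loop have $H_f(\tau,s_k)\ne0$. Each of these calls makes at least $\rho^{d-j}$ look-ups. This completes the induction.

By Lemma 3.1 the triple $(a_1^{t_1}\cdots a_c^{t_c},a_1,t_{c+1})$ has level 1. The call Multiply$(u,w)$ begins with the calls Shift$(\cdot,1,h)$ for the digits $h$ of $w_1$, and each of these is the same as Multiply$(\cdot,a_1^h)$. So it begins with the loop of this triple at $\tau=(u_1,\dots,u_c,w_1)$.

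A non-zero polynomial of degree at most $b_1$ vanishes on a proportion at most $b_1/p$ of all points (Schwartz, 1980). The theorem follows. ∎

*Proof of Theorem 1.1.* Note that $p\ge2^{c^6}>\Delta$. In the unary system $b_j+\rho=(\Delta+1)(b_{j+1}+\rho)$, so $b_1\le\rho(2\Delta)^d$. Take $\rho=\lfloor p/(2(2\Delta)^d)\rfloor$. Since $N\le cp$ and $4c(2\Delta)^d\le2^{2c^4}$, we have $\rho\ge2^{-2c^4}N$. As $2d\le c$, Theorem 5.2 gives at least $2^{-c^5}N^d$ steps. Finally $N\ge2^{c^5}$. ∎

*Proof of Theorem 1.2.* Take $\rho=c^3$ and put $A=3|D|^2(\Delta+1)^2(|D|+1)^\rho$. Then $A\le2^{3c^4}$ and
$$A(b_j+1)\le\bigl(A(b_{j+1}+1)\bigr)^2 .$$
Hence $2b_1\le A^{2^d}\le2^{3c^5}\le p$. Theorem 5.2 gives $\rho^d=2^{3d^2}$ look-ups. If $p<2^{c^6+1}$, then $\log_2\ell\le7d+1\le7.5d$, and so $3d^2\ge(\log_2\ell)^2/19$. ∎

## 6. Other strategies

### 6.1 Collection to the left and from the right

Hall's *collection to the left* first moves all occurrences of $a_1$ to the front. *Collection from the right* always chooses the rightmost available subword. Neither applies a relation not involving $a_1$ to a subword which has an $a_1$ to its right.

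**Theorem 6.1.** *For any presentation of $W(c,p)$ there is a generator $x$ such that both strategies take at least $\binom{\lfloor(p-2)/(2\cdot c!)\rfloor}{c/2-1}$ steps on $xa_1^{p-1}$.*

*Proof.* Let $\theta$ be the substitution $a_j\mapsto v_{1j}$ on words in $a_2,\dots,a_c$. The last $a_1$ has to pass every letter of $\theta^{p-2}(x)$. It therefore suffices to bound the length of this word. Note that $\theta$ does not decrease lengths.

Put $\Theta=\theta^{c!}$, and call a letter $x$ *recurrent* if it occurs in $\Theta(x)$. For each letter $x$, the word $\theta(x)$ contains a letter of no greater weight. Following such letters leads within $c$ steps into a cycle, whose length divides $c!$. So $\Theta(x)$ contains a recurrent letter of no greater weight. In particular there is a recurrent letter $x_0$ of weight at most 2.

Let $x$ be recurrent of weight at most $k$, where $2\le k\le c-2$. Since $x\in T_2$, $G_3\le T_2$ and $a_1\notin T_2$, the elements $x$ and $a_1^{c!}$ do not commute in $Q_{k+2}$. So $\Theta(x)$ contains $x$ and, in another position, a letter of weight at most $k+2$. Hence $\Theta^2(x)$ contains $x$ and, in another position, a recurrent letter of weight at most $k+2$.

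This gives letters $x_0,\dots,x_r$, with $r=c/2-1$, such that
$$|\Theta^{2n+2}(x_i)|\ge|\Theta^{2n}(x_i)|+|\Theta^{2n}(x_{i+1})|\qquad(i<r).$$
By induction $|\Theta^{2n}(x_0)|\ge\binom nr$. ∎

### 6.2 Arbitrary collections

A *descent* in a word is a subword $a_ja_i$ with $j>i$, and a *run* is a maximal subword of equal letters. Let $\Phi$ be the number of descents plus the sum of $\lfloor k/p\rfloor$ over the lengths $k$ of the runs.

**Lemma 6.2.** *Replacing a descent by a normal word increases $\Phi$ by at most $1$. Deleting a subword $a_i^p$ decreases $\Phi$ by at least $1$.*

*Proof.* A normal word has $\Phi=0$. Concatenating two words adds 0 or 1 to the sum of their values. Replacing a descent loses that descent and makes two concatenations, which gives the first claim.

Deleting $a_i^p$ lowers the contribution of its run by 1. If the run disappears and its two neighbours are equal, then their runs merge. This adds at most 1, but a descent is lost. In every other case no runs merge and the number of descents does not increase. ∎

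*Proof of Theorem 1.3.* Choose the $a_i\in G_i\setminus G_{i+1}$ independently and uniformly. For $i<j$ the word $v_{ij}$ is $a_j$ followed by later letters.

Let $2j\le c$ and let $b$ have weight $j$. Its centraliser in $G_{j+1}$ is $G_{c-j+1}$. So it has $p^{c-2j}$ conjugates under $G_{j+1}$, and these fill the coset $bG_{2j+1}$. Now fix the coset $a_iG_{j+1}$ and all generators other than $a_i$. Then $a_j^{a_i}$ is uniform on a coset of $G_{2j+1}$. Hence the exponents of $a_{2j+1},\dots,a_c$ in $v_{ij}$ are independent and uniform.

Consider the numbers $m=c/4^k$ with $k\ge1$ and $m\ge d$. For $i<j\le m$, the number of letters of $v_{ij}$ with index in $(2m,4m]$ has mean $m(p-1)\ge0.8mp$. By the inequality of Hoeffding (1963), it is less than $mp/2$ with probability at most $e^{-0.09m}$. Since $\sum_{m\ge d}m^2e^{-0.09m}\to0$, we may assume that this happens for none of these $m,i,j$.

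Take any collection of $uu$, where $u=a_1^{p-1}\cdots a_c^{p-1}$. Let $X(m)$ be the number of its steps $a_ja_i\to a_iv_{ij}$ with $j\le m$. Then $X(2)\ge1$, since otherwise the subsequence of letters $a_1,a_2$ would never change.

Fix one of the numbers $m$, and erase all letters of index greater than $4m$ from every word of the collection. The remaining words change only through the $X(4m)$ steps just described and through deletions of $p$th powers. Initially $\Phi=1$. By Lemma 6.2 there are at most $X(4m)+1$ deletions.

None of the $X(4m)$ steps shortens the word, and $X(m)$ of them lengthen it by at least $mp/2$. The final word is shorter than the initial word by at least $4m(p-1)\ge p$. So there are at least $(m/2)X(m)+1$ deletions. Therefore
$$X(4m)\ge(m/2)\,X(m).$$
Multiplying these inequalities for $1\le k\le(d-\log_2d)/2$ gives
$$\log_2X(c)\ge\sum_k(d-2k-1)=\bigl(\tfrac14-o(1)\bigr)d^2 .$$
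The theorem follows because $\log_2N\le2d+1$. ∎

## 7. Practical aspects

### 7.1 Comparisons

For fixed $d$ and large $p$, the worst case cost of collection from the left on the best presentation of $W(c,p)$ lies between a constant multiple of $N^d$ and $N^{3d-1}$. By Theorem 6.1, the other two classical strategies need an exponent of at least $2^{d-1}-1$ on every presentation. So for large $d$ collection from the left is provably the best of the three on these groups, though it is not polynomial.

The bounds concern collection and not multiplication as such. The element $z_i$ acts as $X^{i+1}\,d/dX$ on $X\mathbb F_p[X]/(X^{c+2})$. Exponentiating gives a faithful representation of $W(c,p)$ of degree $c+1$, in which products can be computed in polynomial time.

### 7.2 Conclusions

No change in the presentation returned by a soluble quotient algorithm can make collection from the left polynomial for all finite soluble groups. The same holds for the collector of Section 4 with polynomially many digits.

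The question of Newman and Niemeyer in its widest form, where both the presentation and the strategy are arbitrary, is not settled here. Theorems 1.1 and 6.1 treat all presentations and the three classical strategies. Theorem 1.3 treats all strategies and almost all weighted presentations. The proofs of Theorems 1.1 and 1.2 need large primes, so the corresponding statements for a fixed prime remain open. Theorem 1.2 concerns stored powers, and does not cover every use of repeated squaring.
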